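\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\title{The Exact Speed of Push and Pull on Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rumor spreading on random graphs and multigraphs with a given sparse degree sequence of minimum degree $\delta\ge3$. We show that push informs all but an $\eps$-fraction of the vertices in $(1+o(1))\ln n/\ln\rho$ rounds whp\footnote{With probability $1-o(1)$, over both the graph and the protocol.}, where $\rho$ solves an explicit equation in the degree distribution. This replaces an upper bound of Meier and Peter by the exact constant and removes their assumptions on the maximum degree and the second moment. For power laws with any exponent $\beta>2$ we locate this time up to an additive term that is bounded in probability. For bounded degrees we locate the time to inform every vertex with the same precision, which improves the known error term even on random regular graphs.

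Meier and Peter conjectured that pull, started at a typical vertex, informs every vertex in $O(\log n)$ rounds. We prove this. If a positive fraction of the vertices have degree $\delta$, the time is $(1+o(1))(\frac1{\ln\rho}+\frac1{2\ln\delta})\ln n$.
\end{abstract}

\section{Introduction}
Randomized rumor spreading runs in synchronous rounds on a graph with $n$ vertices, one of which holds a rumor at the start. Under \emph{push}, each informed vertex sends the rumor in each round along a uniformly random incident edge. Under \emph{pull}, each uninformed vertex picks a uniformly random incident edge, and it learns the rumor if the other endpoint knew it before that round.

Both protocols are well understood on the complete graph. Frieze and Grimmett \cite{FG} found the first-order running time of push, Pittel \cite{Pit} sharpened it to $\log_2n+\ln n$ up to a term that is bounded in probability, and Panagiotou and Reisser \cite{PR} described the distribution of the running time of pull. For random $d$-regular graphs with fixed $d\ge3$, Fountoulakis and Panagiotou \cite{FP} proved that push whp takes $C_d\ln n\pm O((\ln\ln n)^2)$ rounds, where
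\[
C_d=\frac1{\ln(2(1-1/d))}-\frac1{d\ln(1-1/d)}.
\]

Less is known when the degrees vary, as they do under a power law with exponent $\beta$. The combination of push and pull was analysed on such graphs by Fountoulakis, Panagiotou and Sauerwald \cite{FPS}. For push alone, Meier and Peter \cite{MP} considered random multigraphs with a sparse degree sequence and maximum degree $o(\sqrt n)$. They showed that $c\ln n$ rounds suffice to inform all but $\eps n$ vertices whenever $c>c_\cD:=1/\ln(2(1-1/\delta))$, and that $O(\ln n)$ rounds suffice to inform all vertices if the degrees are bounded. Their result carries over to simple graphs under a second moment condition, which excludes $2<\beta<3$. They expected push to be fast on simple graphs in that range too. They also conjectured that, from almost every initial vertex, pull informs the whole multigraph in $O(\log n)$ rounds. We prove both statements, with the optimal constants.

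\subsection{Our Contribution}
Let $T_\eps$ be the number of rounds until push has informed all but at most $\eps n$ vertices, and let $T$ be the number until it has informed all of them. We write $\bar T_\eps$ and $\bar T$ for the corresponding times of pull. The initial vertex is chosen independently of the graph.

For each $n$ we are given degrees $d_1,\dots,d_n$ with even sum $L$. Let $n_k$ of them be equal to $k$. This family $\cD$ of sequences is \emph{sparse} if
\[
n_k/n\to\lambda_k\ \text{ for every }k\qquad\text{and}\qquad L/n\to\mu:=\sum_k k\lambda_k<\infty .
\]
Throughout, the minimum degree is a constant $\delta\ge3$, and $\Delta$ is the maximum degree. We write $M(\cD)$ for the multigraph given by the configuration model. We write $G(\cD)$ for a uniformly random simple graph with these degrees, assuming that one exists. Define $\rho,\rho_n\in[4/3,2)$ as the unique solutions of
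\begin{equation}\label{eq:rho}
\frac1\mu\sum_k\frac{k(k-1)\lambda_k}{1+k(\rho-1)}=1
\qquad\text{and}\qquad
\frac1L\sum_{x=1}^n\frac{d_x(d_x-1)}{1+d_x(\rho_n-1)}=1 .
\end{equation}
The first series converges even if the second moment is infinite, and $\rho_n\to\rho$ (see Section~\ref{sec:model}).

\begin{theorem}[Main Result]\label{thm:main}
Let $\cD$ be sparse with minimum degree $\delta\ge3$, let $0<\eps<1$, and let $\omega=\omega(n)$ tend to infinity arbitrarily slowly. On both $M(\cD)$ and $G(\cD)$, and for any initial vertex, the following hold whp.
\begin{enumerate}[(a)]
\item $T_\eps=(1+o(1))\dfrac{\ln n}{\ln\rho}$.
\item If $\sum_xd_x^{1+\xi}=O(n)$ for some constant $\xi>0$, then $\left|T_\eps-\dfrac{\ln n}{\ln\rho_n}\right|\le\omega$.
\item If $\Delta$ is a constant and $\lambda_\delta,\lambda_\Delta>0$, then
\[
\left|\,T-\frac{\ln n}{\ln\rho_n}+\frac{\ln n}{\delta\ln(1-1/\Delta)}\right|\le\omega .
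\]
The upper bound on $T$ does not require $\lambda_\delta,\lambda_\Delta>0$.
\end{enumerate}
\end{theorem}

We always have $\rho\ge2(1-1/\delta)$, with equality only if $\lambda_\delta=1$. When $\lambda_d=1$, Meier and Peter use $d-1$ in place of $\delta$.\footnote{We read their hypothesis as including minimum degree at least three, which their proof uses.} Hence $1/\ln\rho$ is always strictly smaller than their constant $c_\cD$. For example, $\lambda_3=\lambda_4=1/2$ gives $1/\ln\rho\approx2.78$, whereas $c_\cD\approx3.48$. Part (b) covers every sequence with $O(nk^{1-\beta})$ vertices of degree at least $k$, for any $\beta>2$. For random $d$-regular graphs, part (c) reads $|T-C_d\ln n|\le\omega$, which removes the error $O((\ln\ln n)^2)$ of \cite{FP}.

The bound for bounded degrees in \cite{MP} is stated with failure probability $o(1/n)$. This cannot hold in the configuration model in general: with probability $\Theta(1/n)$, a $4$-regular multigraph has a vertex with two loops, and then $T=\infty$. We therefore state (c) whp.

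For pull we need no bound on the degrees, even to reach the last vertex.

\begin{theorem}\label{thm:pull}
Let $\cD$ be sparse with minimum degree $\delta\ge3$, let $0<\eps<1$, and let the initial vertex have degree $n^{o(1)}$. On both $M(\cD)$ and $G(\cD)$, whp
\[
\bar T_\eps=(1+o(1))\frac{\ln n}{\ln\rho}\qquad\text{and}\qquad
\bar T\le(1+o(1))\left(\frac1{\ln\rho}+\frac1{2\ln\delta}\right)\ln n .
\]
If $\lambda_\delta>0$, the second bound is an asymptotic equality.
\end{theorem}

All but $o(n)$ vertices have degree at most $\ln n$, and our estimates are uniform over these vertices. So, by Markov's inequality, whp the graph is such that the theorem holds from all but $o(n)$ initial vertices. This proves the conjecture of \cite{MP}. We leave open whether the error term for $\bar T$ can be reduced to $\omega$, and we do not treat vertices of degree one or two.

Several of our ingredients are known. Exposing the graph along with the rumor goes back to \cite{FP,MP}. The three phases and the use of short paths in the last phase follow \cite{MP}. Equation \eqref{eq:rho} is the Malthusian equation of a branching process, and our potential function is its reproductive value; see \cite{Jag}. Such approximations were developed for epidemics on bounded-degree graphs by Barbour and Reinert \cite{BR}, and for independent continuous passage times and finite-variance degrees by Bhamidi, van der Hofstad and Komj\'athy \cite{BHK}. Flooding times with independent edge weights also split into a growth term and a last-vertex term \cite{ADL,MS}. In our setting the passage times are discrete, dependent, and governed by the sender's degree. For simple graphs we use a switching bound in the style of McKay \cite{McK} and Gao and Ohapkin \cite{GO}.

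\section{Properties of the Degree Sequence and the Configuration Model}\label{sec:model}
Attach $d_x$ \emph{stubs} to each vertex $x$. Let $\psi(y)$ be the largest fraction of all stubs carried by a set of at most $y$ vertices, and put $J:=L\psi(\Delta+1)$. Sparseness gives the following.
\begin{equation}\label{eq:ui}
\parbox{0.85\textwidth}{For every $\eta>0$ there is a $K$ such that, for large $n$, the vertices of degree more than $K$ carry at most $\eta L$ stubs.}
\end{equation}
Thus $\psi(y)\le\eta+Ky/L$, and so $\psi(y)=o(1)$ whenever $y=o(n)$. In particular $\Delta=o(n)$ and $J=o(n)$. Under the moment condition of Theorem~\ref{thm:main}(b) we have $\Delta=O(n^{1/(1+\xi)})$, and H\"older's inequality gives $\psi(y)=O((y/n)^{\xi/(1+\xi)})$. In that case $J/L=n^{-\Omega(1)}$. It follows that
\begin{equation}\label{eq:R}
R_n:=1+\sum_{0\le j\le\log_{5/4}n}\Big(\psi\big((4/5)^jn\big)+\frac JL\Big)
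\end{equation}
is $o(\ln n)$ in general and $O(1)$ under the moment condition.

For $k\ge3$ and $\theta>0$, the quantity $(k-1)/(1+k\theta)$ is strictly increasing in $k$ and strictly decreasing in $\theta$. It equals $1$ at $\theta=1-2/k$, it is less than $1$ at $\theta=1$, and it is at most $3$ for $\theta\ge1/3$. The left sides in \eqref{eq:rho} are averages of this quantity. Hence both solutions exist, are unique, and lie in $[2(1-1/\delta),2)$, and $\rho=2(1-1/\delta)$ only if $\lambda_\delta=1$. By \eqref{eq:ui} the second average converges to the first uniformly for $\theta\in[1/3,1]$, so $\rho_n\to\rho$. We write $\theta_n:=\rho_n-1$.

A \emph{configuration} is a perfect matching of the stubs. A uniform configuration $P$ gives $M(\cD)$. Each simple graph arises from $\prod_xd_x!$ configurations, so conditioning $P$ to be simple gives $G(\cD)$. From now on $P$ has either of these two laws.

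We always expose the pairs of $P$ one at a time, guided by earlier answers and by randomness independent of $P$. Conditioning on the history then amounts to conditioning on $H\subseteq P$, where $H$ is the set of exposed pairs. A stub not covered by $H$ is \emph{free}. The next lemma is our only information about $P$, which is why one proof serves both models.

\begin{lemma}\label{lem:switch}
Suppose $\Pr[H\subseteq P]>0$. Let $e$ be a free stub, let $e'$ be its partner in $P$, and let $F$ be a set of free stubs. Then
\[
\frac{|F|-2J}{L}\le\Pr[e'\in F\mid H\subseteq P]\le\frac{|F|}{L-2|H|-2J},
\]
where the upper bound assumes that its denominator is positive.
\end{lemma}
\begin{proof}
Put $D:=L-2|H|-2J$. For the upper bound it suffices to show that two given free stubs $a,b$ are paired with conditional probability at most $1/D$. In $M(\cD)$ this probability is $1/(L-2|H|-1)$.

For $G(\cD)$, let $\Omega$ be the set of simple configurations containing $H$, and let $\Omega'$ consist of those that also contain $ab$. Let $x$ and $y$ be the vertices of $a$ and $b$. Given a member of $\Omega'$, choose a free stub $a'$, with partner $b'$, such that $a'$ is not at $x$ or a neighbor of $x$, and $b'$ is not at $y$ or a neighbor of $y$. Each condition excludes at most $J$ stubs, so there are at least $D$ choices.

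Replace $ab,a'b'$ by $aa',bb'$. Neither new edge is a loop or repeats an old edge. The two new edges are not parallel, because $x\ne y$ and $b'$ is not at $x$. So the result lies in $\Omega$. It determines $a'$ and $b'$, and hence the original configuration. Therefore $D|\Omega'|\le|\Omega|$.

The lower bound is trivial if $|F|\le2J$. Otherwise $D>0$, and we apply the upper bound to the $L-2|H|-|F|$ free stubs outside $F$.
\end{proof}

\section{Tools}
We use the following standard bounds; see \cite{DP} for the first two.

\begin{theorem}\label{thm:tools}
\begin{enumerate}[(i)]
\item (Chernoff) A sum $X$ of independent indicators satisfies $\Pr[X\le\E X/2]\le e^{-\E X/8}$.
\item (Azuma) Let $X_1,\dots,X_k$ be adapted to a filtration, with $|X_i|\le6$ and with conditional mean of $X_i$ at least a constant $a_i$. Then $\Pr[\sum X_i\le\sum a_i-y]\le e^{-y^2/(288k)}$ for $y>0$.
\item (Union bound) If each of $k$ successive events has probability at most $p\le1$ given the past, then at least $j$ of them occur with probability at most $2^kp^j$.
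\end{enumerate}
\end{theorem}

It is convenient to let every vertex, informed or not, select a uniform stub of its own in every round. Push started at $v$ informs $u$ within $t$ rounds exactly when there is a path $v=x_0,\dots,x_\ell=u$ of distinct vertices and there are rounds $t_1<\dots<t_\ell\le t$ such that $x_{i-1}$ selects the $i$-th edge of the path in round $t_i$. The least possible $t_\ell$ is the \emph{crossing time} of the path. It is a sum of independent geometric variables on $\{1,2,\dots\}$ with means $d_{x_0},\dots,d_{x_{\ell-1}}$.

Pull started at $u$ informs $v$ within $t$ rounds under the same condition with $t\ge t_1>\dots>t_\ell$. Reversing the order of the rounds gives the following well-known symmetry (see \cite{Gia}).

\begin{lemma}\label{lem:dual}
On any fixed multigraph, the probability that pull started from a set $W$ informs $v$ within $t$ rounds equals the probability that push started from $v$ informs some vertex of $W$ within $t$ rounds.
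\end{lemma}

\section{Proof of the Main Results}
We run push from a vertex $v$ and expose $P$ as it is needed. All estimates are uniform in $v$, and $n$ is assumed large. We may also assume $\omega=o(\ln n)$.

In each round, let $S$ be the set of free stubs selected by the vertices that were informed before the round. We go through $S$ in a fixed order. If $e\in S$ is still free, we expose its partner $e'$ and inform the vertex of $e'$. This step is a \emph{match}. It is a \emph{back match} if that vertex is informed already, possibly earlier in the same round. Every exposed pair joins informed vertices, so the other selections have no effect, and this procedure simulates push exactly.

After round $t$, let $I_t$ be the informed set, $N_t$ the number of matches so far, $B_t$ the number of back matches so far, and $\cF_t$ the history. Then $|I_t|=N_t-B_t+1$. Let $\phi_t(x)$ be the number of free stubs at $x$, and define
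\[
w(k):=\frac1{1+k\theta_n},\qquad Y_t:=\sum_{x\in I_t}\frac{\phi_t(x)}{d_x},\qquad Z_t:=\sum_{x\in I_t}\phi_t(x)\,w(d_x).
\]
In round $t+1$, the size of $S$ is a sum of independent indicators with mean $Y_t$. The weights $w$ are chosen so that the potential $Z_t$ grows by a factor close to $\rho_n$ in each round.

For $k\ge3$ we have $1/(2k)\le w(k)\le3/k$ and $w(k)\le1/2$. Since $2N_t$ stubs are matched and all degrees are at least $3$,
\begin{equation}\label{eq:Y}
Y_t\ge|I_t|-\tfrac23N_t=\tfrac13N_t-B_t+1 .
\end{equation}
Call time $t$ \emph{healthy} if $B_t\le N_t/6$. At a healthy time,
\begin{equation}\label{eq:healthy}
|I_t|\le N_t+1\le6Y_t\le12Z_t\qquad\text{and}\qquad Z_t\le3|I_t|,
\end{equation}
and the last inequality holds at all times.

Fix a constant $0<\alpha\le1/100$ such that $\psi(3\alpha n)\le10^{-4}$. Let $\sigma(m)$ be the first $t$ with $N_t\ge m$, and put $\sigma:=\sigma(\alpha n)$. Since $N_{t+1}\le2N_t+1$, we have $N_\sigma\le3\alpha n$.

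Let $\cE_m$ be the event that, for every $j\in[m,3\alpha n]$ for which $j$ matches take place, at most $j/6$ of the first $j$ matches are back matches. On $\cE_m$, all times from $\sigma(m)$ to $\sigma$ are healthy. By Lemma~\ref{lem:switch}, for $j\le3\alpha n$ each of the first $j$ matches is a back match with conditional probability at most $2\psi(j)$. Theorem~\ref{thm:tools}(iii) bounds the probability that $\cE_m$ fails by
\[
\sum_{m\le j\le3\alpha n}\big(2(2\psi(j))^{1/6}\big)^j .
\]
The base is at most $1/2$, and it is $o(1)$ uniformly for $j\le\ln^2n$. Therefore
\begin{equation}\label{eq:E}
\Pr[\cE_1]=1-o(1)\qquad\text{and}\qquad\Pr[\cE_m]=1-o(1/n)\ \text{ for }m=\Omega(\ln n).
\end{equation}

We now state one lemma for each phase. The first phase is usually very short. For pull we also need its upper tail, which is governed by two adjacent vertices of degree $\delta$ that keep selecting each other.

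\begin{lemma}\label{lem:phase1}
For every constant $m$, whp $\sigma(m)\le\omega$. For every constant $\eta>0$, with probability $1-o(1/n)$ we have $\sigma(\ln^4n)\le(\frac1{2\ln\delta}+\eta)\ln n$.
\end{lemma}

The second phase is the period of exponential growth.

\begin{lemma}\label{lem:phase2}
There are constants $m_0,c,C>0$ such that, for $m_0\le m\le\ln^4n$,
\[
\Pr\left[\cE_m\text{ holds and }\sigma>\sigma(m)+\frac{\ln n}{\ln\rho_n}+CR_n\right]\le Ce^{-cm^{1/3}} .
\]
\end{lemma}

Let $\cA$ be the event that $\sigma$ is finite and healthy. Combine \eqref{eq:E} with the two lemmas, first for arbitrarily large constants $m$ and then for $m=\ln^4n$. For every constant $\eta>0$ we obtain
\begin{align}
\Pr\Big[\cA\text{ and }\sigma\le\tfrac{\ln n}{\ln\rho_n}+CR_n+\omega\Big]&=1-o(1),\label{eq:typical}\\
\Pr\Big[\cA\text{ and }\sigma\le\big(\tfrac1{\ln\rho}+\tfrac1{2\ln\delta}+\eta\big)\ln n\Big]&=1-o(1/n).\label{eq:tail}
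\end{align}

In the third phase we look for $I_\sigma$ from the side of the target. A \emph{search} from a vertex $u$ with threshold $K$ is a deterministic procedure of the following kind. Initially only $u$ is \emph{accepted}. In each step, based on its own earlier answers only, the search either stops or queries the partner of a stub. This stub must be at an accepted vertex and must not have appeared in an earlier query or answer. The vertex of the answer is accepted if its degree is at most $K$.

\begin{lemma}\label{lem:phase3}
There are constants $K_0$ and $\kappa>0$ with the following property. Fix a search with threshold $K\ge K_0$. On $\cA$, and conditionally on $\cF_\sigma$, the probability that the search makes at least $k$ queries and accepts no vertex of $I_\sigma$ is at most $(1-\kappa)^k$.
\end{lemma}

We prove these lemmas in Sections~\ref{sec:p1}--\ref{sec:p3}, and deduce the upper bounds for push in Section~\ref{sec:p3}. Section~\ref{sec:pull} gives the upper bounds for pull, and Section~\ref{sec:lower} gives all lower bounds.

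\subsection{Phase 1}\label{sec:p1}
\begin{proof}[Proof of Lemma~\ref{lem:phase1}]
Call a round \emph{idle} if it contains no match. Given $\cF_t$, round $t+1$ is idle with probability
\[
\pi_t=\prod_{x\in I_t}\Big(1-\frac{\phi_t(x)}{d_x}\Big)\le e^{-Y_t}.
\]
At healthy times $\pi_t\le e^{-1/6}$. For constant $m$ and $s=\lfloor\omega\rfloor$, the probability that $\cE_1$ holds and $\sigma(m)>s$ is thus at most $\binom sm e^{-(s-m)/6}=o(1)$. With \eqref{eq:E}, this proves the first claim.

For the second claim, put $s:=\lceil(\frac1{2\ln\delta}+\frac\eta2)\ln n\rceil$ and $m:=\lceil\zeta\ln n\rceil$, where $\zeta>0$ is a small constant. While $N_t<m$, we have three bounds on $\pi_t$.
\begin{itemize}
\item If some informed vertex has degree more than $\ln^2n$, then $\pi_t\le2m/\ln^2n\le\delta^{-2}$.
\item If $B_t=0$, the exposed graph is a tree. Either it is a single vertex and $\pi_t=0$, or it has two leaves and $\pi_t\le\delta^{-2}$.
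\item If $B_t=1$, then $Y_t\ge1/3$ by \eqref{eq:Y}, so $\pi_t\le e^{-1/3}$.
\end{itemize}
Call a back match \emph{rare} if it is among the first $m$ matches and occurs while all informed vertices have degree at most $\ln^2n$. Given the past, a match is a rare back match with probability at most $q:=2m\ln^2n/L=n^{-1+o(1)}$. By the three bounds, while $N_t<m$ we have $\pi_t\le\delta^{-2}$ if no rare back match has occurred, and $\pi_t\le e^{-1/3}$ if at most one has.

If $\sigma(m)>s$, then there is a set $Q$ of $m$ of the first $s$ rounds such that the other $s-m$ are idle. Distinguish whether the first $s$ rounds contain no, one, or at least two rare back matches. In the first two cases take a union bound over $Q$. In the second case, also specify the round of $Q$ that contains the rare back match; a given round contains one with conditional probability at most $mq$. Multiplying conditional probabilities round by round gives
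\[
\Pr[\sigma(m)>s]\le\binom sm\delta^{-2(s-m)}+\binom sm m^2q\,e^{-(s-m)/3}+m^2q^2 .
\]
We have $\binom sm\delta^{2m}\le(e\delta^2s/m)^m\le n^{\zeta'}$, where $\zeta'\to0$ as $\zeta\to0$. The three terms are therefore at most
\[
n^{\zeta'-1-\eta\ln\delta},\qquad n^{\zeta'-1-1/(6\ln\delta)+o(1)},\qquad n^{-2+o(1)} .
\]
For small $\zeta$ their sum is $o(1/n)$.

It remains to get from $m$ to $\ln^4n$ matches. Call round $t+1$ \emph{slow} if $t$ is healthy, $N_t\ge m$ and $N_{t+1}<\frac{25}{24}N_t$. Each match uses at most two stubs of $S$, so a slow round has $|S|<N_t/12\le Y_t/2$. By the Chernoff bound, a round is slow with conditional probability at most $e^{-m/48}$.

Consider the $s':=\lfloor\eta\ln n/3\rfloor$ rounds after $\sigma(m)$. The probability that at least half of them are slow is at most $2^{s'}e^{-ms'/96}=o(1/n)$. If fewer are slow and $\cE_m$ holds, then $N_t$ reaches $\ln^4n$ during these rounds, because $(25/24)^{s'/2}>\ln^4n$. Now \eqref{eq:E} completes the proof.
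\end{proof}

\subsection{Phase 2}\label{sec:p2}
\begin{proof}[Proof of Lemma~\ref{lem:phase2}]
We first analyse a single round. Condition on $\cF_t$, where $t$ is healthy and $N_t<\alpha n$. Put
\[
\gamma_t:=\psi(2|I_t|)+J/L\le10^{-4}+o(1).
\]
During round $t+1$ at most $2|I_t|$ vertices are informed, and all exposed stubs belong to them. So the denominator in Lemma~\ref{lem:switch} is at least $L(1-2\gamma_t)$, which is at least $L/(1+4\gamma_t)$.

For a stub $e$ at a vertex of degree $k$, write $w(e):=w(k)$ and $g(e):=(k-1)w(k)\in[0,3]$. By \eqref{eq:rho}, the sum of $g$ over all stubs is $L$. Consider a match of $e$ to $e'$. Applying Lemma~\ref{lem:switch} to the nonnegative function $3-g$, whose sum is $2L$, we get
\[
\E[3-g(e')\mid\text{past}]\le2(1+4\gamma_t).
\]
Let $b$ be the indicator that the match is a back match. Its conditional mean is at most $2\gamma_t$. Hence
\[
X:=g(e')-1-5b\in[-6,2]\qquad\text{satisfies}\qquad\E[X\mid\text{past}]\ge-18\gamma_t .
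\]
The match changes the potential by $g(e')-w(e)$ if $b=0$, and by $-w(e')-w(e)$ if $b=1$. In both cases the change is at least $(1-w(e))+X+b$. A stub of $S$ that is skipped was the partner in a back match of this round, so the terms $b$ pay for the skipped stubs. This gives
\begin{equation}\label{eq:increment}
Z_{t+1}-Z_t\ge\sum_{e\in S}(1-w(e))+\sum_{\text{matches}}X .
\end{equation}

The first sum consists of $|I_t|$ independent contributions in $[0,1]$, one for each vertex. Since $1-w(k)=k\theta_nw(k)$, its mean is
\[
\sum_{x\in I_t}\frac{\phi_t(x)}{d_x}\,d_x\theta_nw(d_x)=\theta_nZ_t .
\]
Pad the second sum with zeros so that it has $|I_t|$ terms. Apply Azuma's inequality to each sum with $y=Z_t^{2/3}$, and recall that $|I_t|\le12Z_t$. Except with probability $2\exp(-Z_t^{1/3}/3456)$, we obtain
\begin{equation}\label{eq:growth}
Z_{t+1}\ge Z_t\big(\rho_n-216\gamma_t-2Z_t^{-1/3}\big).
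\end{equation}

By \eqref{eq:healthy}, $Z_t\ge N_t/12$. Choose $m_0\ge12$ so large that the factor in \eqref{eq:growth} is at least $5/4$ whenever $N_t\ge m_0$. This is possible because $\rho_n\ge4/3$. Start at time $\sigma(m)$, assuming it is finite. As long as the times are healthy and \eqref{eq:growth} holds, we have $Z_{\sigma(m)+j}\ge(5/4)^jm/12$. Summing over the first failure, the probability that $\cE_m$ holds and \eqref{eq:growth} fails for some $t\in[\sigma(m),\sigma)$ is at most
\[
\sum_{j\ge0}2\exp\Big(-\big((5/4)^jm/12\big)^{1/3}/3456\Big)\le Ce^{-cm^{1/3}} .
\]

Suppose now that $\cE_m$ holds and there is no failure. For $t<\sigma$ we have $Z_t\le3|I_t|\le4\alpha n$. Hence $\sigma$ is finite, and $\sigma-1-\sigma(m)\le\log_{5/4}n$. Counting backwards from $\sigma-1$, for $0\le j\le\sigma-1-\sigma(m)$ we get
\[
2|I_{\sigma-1-j}|\le24Z_{\sigma-1-j}\le96\alpha n(4/5)^j\le(4/5)^jn .
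\]
By \eqref{eq:R}, the sum of $\gamma_t$ over $t\in[\sigma(m),\sigma)$ is at most $R_n$. The sum of $Z_t^{-1/3}$ over the same range is $O(1)$.

Finally, take logarithms in \eqref{eq:growth} and use $\ln(\rho_n-y)\ge\ln\rho_n-y$ for $0\le y\le\rho_n-1$. Since $Z_{\sigma(m)}\ge1$ and $Z_\sigma\le3n$,
\[
\ln(3n)\ge(\sigma-\sigma(m))\ln\rho_n-216R_n-O(1).
\]
The lemma follows, after enlarging $C$ if necessary.
\end{proof}

\subsection{Phase 3}\label{sec:p3}
\begin{proof}[Proof of Lemma~\ref{lem:phase3}]
On $\cA$ we have $Y_\sigma\ge\alpha n/6$. Choose $K_0$ with $L/K_0\le\alpha n/12$. The vertices of degree more than $K_0$ number at most $L/K_0$, so they contribute at most $\alpha n/12$ to $Y_\sigma$. Hence the set $F$ of free stubs at informed vertices of degree at most $K_0$ has size at least $\alpha n/12$.

Run the search after time $\sigma$. While it has accepted no vertex of $I_\sigma$, its next query is at an uninformed vertex and is therefore free. Moreover, all of $F$ is still free, since an answer in $F$ would have been accepted. By Lemma~\ref{lem:switch}, the next answer lies in $F$ with probability at least $(|F|-2J)/L\ge\alpha/(24\mu)=:\kappa$.
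\end{proof}

The selections after round $\sigma$ are independent of $P$ and $\cF_\sigma$. Below, crossing times are measured from time $\sigma$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}(a) and (b)]
Fix a vertex $u$ and a constant $\eta>0$. Choose $k$ with $(1-\kappa)^k\le\eta$. By \eqref{eq:ui}, choose $K\ge K_0$ such that the vertices of degree more than $K$ carry at most $\eta L/(2k)$ stubs.

Consider the search from $u$ that grows a path of length $k$ by always querying a stub at its newest vertex. It stops early if an answer is at a vertex of degree more than $K$ or at a vertex of the path. By Lemma~\ref{lem:switch}, this has probability at most $\eta+2k\psi(k)=\eta+o(1)$.

By Lemma~\ref{lem:phase3} and \eqref{eq:typical}, with probability at least $1-2\eta-o(1)$ there is thus a path of length at most $k$ from $I_\sigma$ to $u$ whose vertices other than $u$ have degree at most $K$. Its expected crossing time is at most $kK$, so whp it is crossed within $\omega$ rounds. Since $\eta$ is arbitrary,
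\begin{equation}\label{eq:pair}
\Pr[u\notin I_t]=o(1)\quad\text{uniformly in $u$ and $v$, for }\ t=\Big\lceil\frac{\ln n}{\ln\rho_n}+CR_n+2\omega\Big\rceil .
\end{equation}
Markov's inequality gives $T_\eps\le t$ whp. The claims follow from the bounds on $R_n$, because $\omega$ is arbitrary.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(c)]
Put
\[
p:=1-\frac1\Delta,\qquad h:=\lceil3\log_2\ln n\rceil,\qquad s:=\Big\lceil\frac{\ln n}{\delta\ln(1/p)}+\omega\Big\rceil .
\]
Then $p^{\delta s}=o(1/n)$. By \eqref{eq:typical}, it suffices to show that whp all vertices are informed at time $\sigma+s$. We work on $\cA$, and our searches accept all degrees. A geometric variable $\tau$ with mean at most $\Delta$ satisfies $\Pr[\tau>j]\le p^j$ for every integer $j$. Hence $\E[p^{-\tau/2}]\le A:=\sum_{j\ge1}p^{j/2-1}<\infty$.

From each vertex $u$, run a breadth-first search to depth $h$. A \emph{collision} is an answer at a vertex that was already accepted. The search makes $n^{o(1)}$ queries, and each is a collision with conditional probability $n^{-1+o(1)}$ at most. So whp no vertex has two collisions, and at most $n^{1/(4\delta)}$ vertices have one.

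\emph{Vertices with one collision.} The collision affects at most two of the branches at $u$, so some branch is a full tree of depth $h$. The search therefore makes at least $2^{h-1}$ queries. By Lemma~\ref{lem:phase3} and a union bound, whp every such $u$ is joined to $I_\sigma$ by a path of length at most $h$. The crossing time of this path exceeds $s$ with probability at most $A^hp^{s/2}\le n^{-1/(2\delta)+o(1)}$. So whp all these vertices are informed in time.

\emph{Vertices with no collision.} Let $U$ be the set of such vertices outside $I_\sigma$. For $u\in U$, let $y_1,\dots,y_\delta$ be the neighbors reached through the first $\delta$ stubs of $u$. At each $y_i$ take the first two stubs that do not lead to $u$. For $b=1,2$, consider the subtree formed by $y_i$ and the part of the search tree behind the $b$-th of these stubs. Let $r_{i,b}$ be the distance from $y_i$ to the nearest vertex of $I_\sigma$ in this subtree, or $\infty$ if there is none. Put $r(u):=\max_{i,b}r_{i,b}$.

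Suppose that $u\in U$ and $r_{i,b}>j$, where $0\le j<h$. Consider the search that queries the $i$-th stub of $u$ and then explores this subtree up to distance $j$ from $y_i$. It makes at least $2^j$ queries and accepts no vertex of $I_\sigma$. By Lemma~\ref{lem:phase3},
\[
\Pr[u\in U,\ r(u)>j\mid\cF_\sigma]\le2\delta(1-\kappa)^{2^j}\qquad(0\le j<h).
\]
The case $j=h-1$ shows that whp $r(u)<h$ for all $u\in U$. Summing over $j$ shows that
\begin{equation}\label{eq:moment}
\E\big[A^{2\delta r(u)}\mathbf 1_{\{u\in U,\ r(u)<h\}}\mid\cF_\sigma\big]=O(1).
\end{equation}

Now condition on $P$ and $\cF_\sigma$, and let $u\in U$ with $r(u)<h$. Let $X_{i,b}$ be the crossing time of the path of length $r_{i,b}$ from $I_\sigma$ to $y_i$. Put $X_i:=\min(X_{i,1},X_{i,2})$, and let $\tau_i$ be the further time until $y_i$ selects the stub leading to $u$. The variables $X_{i,b}$ use the selections of disjoint sets of vertices, none of which contains any $y_j$. So all the variables $X_{i,b}$ and $\tau_i$ are independent, and
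\[
\Pr[X_i+\tau_i>s]\le p^s\,\E[p^{-X_i}]\le p^s\,\E[p^{-X_{i,1}/2}]\,\E[p^{-X_{i,2}/2}]\le p^sA^{2r(u)} .
\]
If $u$ is uninformed at time $\sigma+s$, then $X_i+\tau_i>s$ for all $i\le\delta$. This has probability at most $p^{\delta s}A^{2\delta r(u)}$. By \eqref{eq:moment}, the expected number of such vertices $u$ is $O(np^{\delta s})=o(1)$.
\end{proof}

\subsection{The Pull Protocol}\label{sec:pull}
\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:pull}]
Let $u$ be the initial vertex. The bound on $\bar T_\eps$ follows from \eqref{eq:pair}, Lemma~\ref{lem:dual} and Markov's inequality. For $\bar T$ we first spread the rumor over a small tree around $u$, and then apply a union bound over all targets.

Consider the following search from $u$ with threshold $K:=\ln\ln n$. Level $0$ is $\{u\}$. At each vertex of the current level we query two new stubs, and the newly accepted vertices form the next level. The search gives up if an answer is at a vertex that was already accepted, or if a level is smaller than $3/2$ times the previous one. It succeeds when it completes a level with at least $\ln^2n$ vertices. Let $W$ be the set of accepted vertices. The search makes $O(\ln^2n)$ queries and has $O(\ln\ln n)$ levels.

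The accepted vertices carry $n^{o(1)}$ stubs, so whp no answer is at one of them. By \eqref{eq:ui} and Lemma~\ref{lem:switch}, each answer has degree more than $K$ with conditional probability at most some $\chi=o(1)$. A level of size $k$ fails to grow by the factor $3/2$ only if at least $k/2$ of its $2k$ answers are rejected. This has probability at most $(4\sqrt\chi)^k$. Level $j$ has at least $j+1$ vertices, so these probabilities sum to $o(1)$. Hence the search succeeds whp.

Given success, reserve $\lceil3K^2\rceil$ consecutive rounds for each level in turn. A vertex of $W\setminus\{u\}$ fails to select the edge to its parent in the rounds of its level with probability at most $e^{-3K}=\ln^{-3}n$. So whp pull informs all of $W$ within $t_0=O((\ln\ln n)^3)$ rounds.

Fix $\eta>0$, and put $t_1:=\lceil(\frac1{\ln\rho}+\frac1{2\ln\delta}+\eta)\ln n\rceil$. For any vertex $v$, Lemma~\ref{lem:dual} gives
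\begin{multline*}
\Pr[\text{the search succeeds, and pull from $W$ misses $v$ for $t_1$ rounds}]\\
=\Pr[\text{the search succeeds, and push from $v$ misses $W$ for $t_1$ rounds}].
\end{multline*}
A successful search makes at least $\ln^2n$ queries. By \eqref{eq:tail} and Lemma~\ref{lem:phase3}, the right side is at most $o(1/n)+(1-\kappa)^{\ln^2n}=o(1/n)$. We sum over $v$ and apply the result to the selections after round $t_0$. Enlarging the informed set only helps, so $\bar T\le t_0+t_1$ whp.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}
We first count paths to show that the growth rate $\rho_n$ cannot be exceeded.

\begin{lemma}\label{lem:paths}
Let $u\ne v$ and $t=O(\ln n)$, and put $\Lambda:=L/(L-2t-2J)$. Push from $v$ informs $u$ within $t$ rounds with probability at most $12(\Lambda\rho_n)^td_u/L$.
\end{lemma}
\begin{proof}
A possible path from $v$ to $u$ is specified by a stub at $v$, a sequence of inner vertices $x$ with one of $d_x(d_x-1)$ ordered pairs of stubs at each, and a stub at $u$. Only lengths $\ell\le t$ matter. By Lemma~\ref{lem:switch}, a given path of length $\ell$ is present with probability at most $(\Lambda/L)^\ell$. For $j\ge1$ put
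\[
a(j):=\frac1L\sum_xd_x(d_x-1)\cdot\frac1{d_x}\Big(1-\frac1{d_x}\Big)^{j-1}.
\]
Summing the geometric series and using \eqref{eq:rho} gives $\sum_ja(j)\rho_n^{-j}=1$. Define $V(0):=1$ and $V(i):=\sum_{j=1}^ia(j)V(i-j)$. By induction, $V(i)\le\rho_n^i$.

Now take a union bound over the paths and over the waiting times on their edges. A waiting time $j$ on the first edge, summed over the stubs of $v$, contributes $(1-1/d_v)^{j-1}\le1$. The inner vertices with total waiting time $i$, each taken with one factor $1/L$, contribute at most $V(i)$. The last stub contributes $d_u/L$. The total is at most
\[
\Lambda^t\frac{d_u}L\sum_{j=1}^t\sum_{i=0}^{t-j}\rho_n^i\le\Lambda^t\frac{d_u}L\cdot\frac{\rho_n^{t+1}}{\theta_n^2}\le12(\Lambda\rho_n)^t\frac{d_u}L .\qedhere
\]
\end{proof}

Next we find the subgraphs that are informed last.

\begin{lemma}\label{lem:stars}
Let $\lambda_\delta,\lambda_k>0$ and $1\le j\le\delta$. Whp the graph contains $\Omega(n)$ vertex-disjoint stars, each with a center of degree $\delta$ and $j$ leaves of degree $k$.
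\end{lemma}
\begin{proof}
Make $\lfloor c'n\rfloor$ trials, where $c'>0$ is a small constant. A trial takes a vertex of degree $\delta$ that has not been touched before and exposes the partners of $j$ of its stubs in turn. It is abandoned as soon as an answer is not at an untouched vertex of degree $k$. Each trial touches at most $\delta+1$ vertices. So for small $c'$, at least half of the vertices of degree $\delta$ and half of those of degree $k$ stay untouched. By Lemma~\ref{lem:switch}, each trial succeeds with conditional probability bounded away from zero. Azuma's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Summing Lemma~\ref{lem:paths} over $u$ gives $\E|I_t|\le1+12(\Lambda\rho_n)^t$. In general $\Lambda=1+o(1)$, so this is $o(n)$ for $t=\lfloor(1-\eta)\ln n/\ln\rho\rfloor$ and any constant $\eta\in(0,1)$. Under the moment condition $\Lambda^t=1+o(1)$, so it is $o(n)$ already for $t=\lfloor\ln n/\ln\rho_n-\omega/2\rfloor$. Markov's inequality gives (a) and (b).

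For (c), take the second value of $t$. By Lemma~\ref{lem:stars} with $k=\Delta$ and $j=\delta$, whp there are $\Omega(n)$ disjoint stars whose centers are uninformed at time $t$. Put $p:=1-1/\Delta$ and $s:=\lfloor\ln n/(\delta\ln(1/p))-\omega/3\rfloor$. With probability $p^{\delta s}$, no leaf of a given star selects the edge to its center in the next $s$ rounds, and then the center stays uninformed. These events are independent for different stars, and $np^{\delta s}\to\infty$. So whp $T>t+s$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:pull}]
Let $u$ be the initial vertex, fix $\eta\in(0,1)$, and put $t:=\lfloor(1-\eta)\ln n/\ln\rho\rfloor$. By Lemmas~\ref{lem:dual} and~\ref{lem:paths}, the expected number of vertices informed by pull at time $t$ is at most
\[
1+12n(\Lambda\rho_n)^td_u/L\le n^{1-\eta+o(1)} .
\]
This gives the lower bound on $\bar T_\eps$.

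Suppose $\lambda_\delta>0$. By Lemma~\ref{lem:stars} with $k=\delta$ and $j=1$, whp there are $\Omega(n)$ disjoint edges whose endpoints have degree $\delta$ and are both uninformed at time $t$. Put $s:=\lfloor(1-\eta)\ln n/(2\ln\delta)\rfloor$. With probability $\delta^{-2s}\ge n^{-1+\eta}$, both endpoints of a given edge select that edge in each of the next $s$ rounds, and then they stay uninformed. These events are independent for different edges, so whp $\bar T>t+s$.
\end{proof}

\end{document}
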